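\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{a4wide,amssymb,amsmath,enumerate}
\title{Hanf's theorem for constant-depth circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\def\bN{\mathbb N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\dist{\mathrm{dist}}
\def\sphere{\mathrm{sph}}
\def\Sym{\mathrm{Sym}}
\def\id{\mathrm{id}}
\def\AC{\mathrm{AC}^0}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
  We extend Hanf's locality theorem, with a constant radius, from
  first-order sentences to circuits of constant depth and polynomial
  size. Such circuits cannot distinguish random labellings of two
  $n$-element structures of bounded degree that realise every sphere
  equally often and that agree around the spheres realised fewer than
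  $n^\varepsilon$ times. The threshold $n^\varepsilon$ cannot be
  lowered to $n^{o(1)}$.
\end{abstract}

\section{Introduction}

First-order logic is local. In Hanf's formulation \cite{Han65,FSV95},
a sentence cannot distinguish two structures in which every sphere of
a certain constant radius is realised equally often. This is a
standard tool for proving inexpressibility. For structures of bounded
degree it also yields a normal form, whose optimal size and cost of
construction were determined by Bollig and Kuske~\cite{BK12}.

A structure stored in a computer comes with a numbering of its
elements, and a query can exploit this numbering. First-order
sentences with arbitrary predicates on the numbers correspond to
circuits of constant depth and polynomial size, that is, to
$\AC$~\cite{Imm87}. How much locality survives? Grohe and
Schwentick~\cite{GS00} proved Gaifman locality for formulas that use
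only the order, and use it invariantly. Anderson, van Melkebeek,
Schweikardt and Segoufin~\cite{AMSS12} treated all
isomorphism-invariant queries in $\AC$. They proved Gaifman locality
with a radius polylogarithmic in the number $n$ of elements, Hanf
locality with such a radius on strings, and the optimality of both
bounds. Hanf locality beyond strings was left open (see
also~\cite{LTW25}).

A polylogarithmic radius, however, says nothing about many structures
of bounded degree: in an expander, a sphere of radius $O(\log n)$ is
already the whole graph. Moreover, the known examples that need a
large radius rest on the ability of circuits to inspect a very small
part of their input completely.

We show that, for bounded degree, small exceptional parts are the only
obstacle to a \emph{constant} radius. Call an element rare if its
sphere is realised fewer than $n^\varepsilon$ times. If two structures
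realise every sphere equally often and the neighbourhoods of their
rare elements are isomorphic, then no $\AC$-circuit distinguishes them
(Theorem~\ref{T-main}). The circuit need not be invariant: its
acceptance probabilities under a random numbering differ by at most
$n^{-c}$. As in Hanf's theorem, the radius does not depend on the
degree. Thus every pair of structures from a Hanf argument gives an
average-case circuit lower bound, provided that its spheres are
frequent. We derive a Hanf normal form for $\AC$ on vertex-transitive
graphs and a \L{}o\'s-Tarski theorem for $\AC$. Finally, we show that
the threshold $n^\varepsilon$ is optimal.

The locality proofs in \cite{GS00,AMSS12} exchange the interiors of
isomorphic spheres, and the lower bounds for small distance
connectivity \cite{Ajt89,BIP98,Ros18} rewire short paths. We use both
ideas, and our Lemma~\ref{L-switch} is a variant of the switching
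lemma of Beame, Impagliazzo and Pitassi~\cite{BIP98}. But we know of
no way to transform one structure by such moves into an arbitrary
other one with the same spheres; think of two finite quotients of a
finitely presented group. We therefore apply the moves only inside
each structure. The two structures are then compared by a linear map
between spaces of functions, which is built from the representation
theory of the symmetric group. Turning approximations in the $2$-norm
into indistinguishability is in the spirit of the work of
Razborov~\cite{Raz09} and Braverman~\cite{Bra10} on bounded
independence.

\section{Definitions and background}

All structures are finite and have a fixed finite relational
signature~$L$. Distances and degrees refer to the Gaifman graph. For a
tuple or set $\bar a$, the ball $N_h(\bar a)$ consists of the elements
at distance at most $h$ from $\bar a$. The \emph{$h$-sphere}
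$S_h(\bar a)$ is the substructure induced on this ball, with $\bar a$
distinguished. A tuple of a relation that meets $N_{h-1}(\bar a)$ lies
inside $N_h(\bar a)$. Hence an isomorphism $\iota$ from $S_h(\bar a)$
onto another $h$-sphere maps $S_{h'}(\bar b)$ onto
$S_{h'}(\iota\bar b)$ whenever $\bar b\subseteq N_{h-h'}(\bar a)$. We
use this without further mention.

\begin{theorem}[Hanf \cite{Han65}, Fagin et al.~\cite{FSV95}]
  For every first-order sentence $\varphi$ there is $r\in\bN$ such
  that $\varphi$ does not distinguish structures in which every
  $r$-sphere with one center is realised equally often.
\end{theorem}

For circuits we need a second condition. An element $a\in\cA$ is
\emph{$(r,m)$-rare} if $S_r(a)$ is realised fewer than $m$ times
in~$\cA$. If $Z$ is the set of these elements, then $S_r(Z)$ is the
\emph{$(r,m)$-kernel} of $\cA$. For fixed $r$ and bounded degree, it
has $O(m)$ elements. We write
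\[
  \cA\approx_{r,m}\cB
\]
if every $r$-sphere with one center is realised equally often in $\cA$
and $\cB$ and the $(r,m)$-kernels are isomorphic. An isomorphism of
kernels preserves the $r$-spheres of rare elements. So
$\cA\approx_{r,m}\cB$ implies $\cA\approx_{r,m'}\cB$ for $m'\le m$.

A \emph{labelling} of an $n$-element structure $\cA$ is a bijection
$\sigma$ from the set $[n]=\{1,\dots,n\}$ of \emph{labels} onto $\cA$.
For every $P\in L$ and every tuple $\bar x$ of labels, there is an
\emph{input bit} that tells whether $\sigma(\bar x)\in P^\cA$.
Circuits are built from input bits by negations and conjunctions of
unbounded fan-in. The \emph{gates} are the input bits and the
conjunctions, the \emph{size} is their number, and the \emph{depth} is
the largest number of conjunctions on a path. We write $\Pr_\cA[C]$
for the probability that $C$ accepts a uniformly random labelling
of~$\cA$.

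We rely on two kinds of published results. The first concerns Fourier
coefficients on the Boolean cube.

\begin{theorem}[Linial, Mansour \& Nisan \cite{LMN93}]\label{T-LMN}
  Fix $d$. If $g\colon\{0,1\}^N\to\{0,1\}$ is computed by a circuit of
  size $S$ and depth $d$, then
  $\sum_{|J|>t}\hat g(J)^2\le O(S)\cdot2^{-\Omega(t^{1/d})}$.
\end{theorem}

The second is the representation theory of symmetric groups
\cite{Sag01,Dia88}. The irreducible real representations $V_\lambda$
of $\Sym([n])$ are indexed by the partitions $\lambda$ of $n$. They are
absolutely irreducible, and their dimensions are given by the hook
length formula. We also need the following two facts.
\begin{enumerate}[(R1)]
\item Let $Y\subseteq[n]$ and $|Y|=j\le n/2$. If $\lambda_1<n-j$, then
  $\Sym([n]\setminus Y)$ fixes no non-zero vector of $V_\lambda$. If
  $\lambda=(n-j,\mu)$, then the fixed vectors form the irreducible
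  $\Sym(Y)$-module $V_\mu$.
\item The sum of all transpositions acts on $V_\lambda$ as the scalar
  $\mathrm{ct}(\lambda)=\sum_i\sum_{l\le\lambda_i}(l-i)$.
\end{enumerate}

\section{Construction of a pseudo-coupling}

\begin{theorem}\label{T-main}
  For all integers $c\ge2$ and $d\ge1$ there is a radius
  $r\le c^{2^{O(d)}}$ with the following property. Let all arities in
  $L$ be at most $c$, let $f\in\bN$, and let $n$ be sufficiently
  large. If $\cA$ and $\cB$ are $n$-element structures of degree at
  most $f$ with $\cA\approx_{r,n^{1/c}}\cB$, then
  \[
    \bigl|\Pr\nolimits_\cA[C]-\Pr\nolimits_\cB[C]\bigr|\le n^{-c}
  \]
  for every circuit $C$ of size at most $n^c$ and depth at most $d$.
\end{theorem}

We first fix the constants. Let $b=c(d+7)$, $t_0=1$, $\gamma_0=3c$,
and
\[
  s_i=2\gamma_i(2b+c+6),\qquad t_{i+1}=4t_i^3s_i,\qquad
  \gamma_{i+1}=21t_i^3\gamma_i\,.
\]
Then put
\[
  D=t_{d+1}+1,\quad h_1=D+1,\quad M=8bc\,h_1,\quad h_2=4h_1M,\quad
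  r=10h_2M\,.
\]
Each step of the recursion is polynomial, so $r\le c^{2^{O(d)}}$.

Now fix $\cA$, $\cB$ and $C$ as in the theorem. From here on, implied
constants may depend on $c$, $d$, $L$ and $f$, and $n$ is large. There
are $O(1)$ $r$-spheres with one center. Hence, for some $i=O(1)$ and
$m=n^{1/(2c)}(\log n)^i$ with $i\ge1$, no sphere is realised a number
of times that lies in $[m/\log n,m)$. Let $Z$ denote the set of
$(r,m)$-rare elements, in either structure, and let $\kappa$ be an
isomorphism of the $(r,m)$-kernels. Then
\[
  |Z|=o(m)\qquad\text{and}\qquad n^{1/(2c)}\le m\le n^{1/c}\,.
\]
We set $k=\lfloor m^{1/4}\rfloor$ and $\delta=n^{-b}$.

Let $X_\cA$ be the space of real functions on the labellings of $\cA$,
with the inner product $\ip uv=\mathbb E[uv]$. A \emph{test} is a
product of gates and negated gates of~$C$. It is computed in size
$n^c+1$ and depth $d+1$, and it can be read as an element of $X_\cA$
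or of $X_\cB$.

If we could couple the labellings of $\cA$ and $\cB$ such that all
input bits agree, then the structures would be isomorphic. The next
lemma provides a linear substitute for such a coupling. It is the core
of the argument, and Theorem~\ref{T-main} is deduced from it at the
end of the section.

\begin{lemma}\label{L-coupling}
  There is a linear map $T\colon X_\cA\to X_\cB$ with $T1=1$ and
  $\ip{Tu}1=\ip u1$ for all $u$, such that
  \[
    |\ip{T(eu)}v-\ip{Tu}{ev}|\le\delta n^{5c}
  \]
  for all input bits $e$ and all tests $u$ and $v$.
\end{lemma}

We will show that a test hardly notices the exchange of isomorphic
spheres, and that it is close to a sum of functions that each depend
on at most $k$ labels. These summands turn out to be determined by
small spheres, so they can be carried over from $\cA$ to $\cB$. Until
$T$ is defined, all statements about a single structure apply to both
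$\cA$ and $\cB$, and we write $X$ for its space of functions.

\subsection{Exchanging spheres}

Consider $h+1$ layers of $\nu$ nodes each. A \emph{path system} is a
union of perfect matchings between consecutive layers. It consists of
$\nu$ disjoint paths, its \emph{strands}. A set of edges is
\emph{consistent} if some path system contains it. A \emph{$t$-DNF} is
a list of consistent sets of at most $t$ edges, called \emph{terms};
it is true in the path systems that contain a term. A \emph{decision
tree} asks for the neighbour of a node in the next or in the previous
layer. If a function has a decision tree of depth $t$, then the
function and its negation are $t$-DNFs.

A \emph{random $\nu'$-restriction} $\rho$ arises from a uniformly
random path system by deleting the edges of $\nu'$ uniformly random
strands. The nodes of these strands are \emph{free}. Given $\rho$, the
deleted edges form a uniformly random path system on the free nodes,
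so restrictions can be iterated.

\begin{lemma}\label{L-switch}
  Fix $h,t,s\ge1$ and let $\nu'=\lfloor\nu^{1/(20t^3)}\rfloor$. Under
  a random $\nu'$-restriction, a $t$-DNF has a decision tree of depth
  $4t^3s$ with probability $1-O(\nu^{-s/2})$. The implied constant
  depends only on $h$, $t$ and $s$.
\end{lemma}

\begin{proof}
  Put $a=4t^3s$. Let $\alpha$ be a consistent set of at most $a$ edges
  between free nodes such that $\rho\cup\alpha$ contains no term. As
  long as possible, let $U_i$ be the first term that is consistent
  with $\rho\cup\alpha$ and whose edges outside $\alpha$ avoid all
  nodes of $\alpha\cup R_1\cup\dots\cup R_{i-1}$, and let
  $R_i=U_i\setminus(\rho\cup\alpha)$. The $R_i$ are non-empty,
  pairwise node-disjoint sets of edges between free nodes. Call $\rho$
  \emph{bad} if, for some $\alpha$, there are at least $s$ of them.

  Suppose that $\rho$ is not bad. The decision tree works in $t$
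  rounds. Let $\alpha$ be the set of answers so far. If
  $\rho\cup\alpha$ contains a term, the tree accepts. Otherwise it
  asks all open questions at the nodes of $\alpha$ and of the
  sets~$R_i$. By maximality of the sequence, every term that remains
  consistent gains an edge in $\alpha$. So the value is known after
  $t$ rounds. Each round brings in at most $2ts$ nodes from the sets
  $R_i$. The answers therefore connect the nodes met so far into at
  most $2t^2s$ paths, each with at most two open questions. This gives
  at most $a$ questions in total.

  It remains to bound the probability that $\rho$ is bad. For each bad
  $\rho$, fix $\alpha,R_1,\dots,R_s$ as above, and let $x$ be the path
  system from which $\rho$ arose. Let $\mathcal E$ be the event that
  $\rho$ is bad, that $x$ contains $R=\alpha\cup R_1\cup\dots\cup R_s$,
  and that the components of $R$ lie on different strands of $x$.
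  Given a bad $\rho$, the system $x$ contains $R$ with probability at
  least $\nu'^{-(a+ts)}$. If it does, two given components share a
  strand with probability $O(1/\nu')$, because the later one has to be
  entered through an edge that is not prescribed. Hence, for
  large~$\nu$,
  \[
    \Pr[\mathcal E]\ge\tfrac12\,\nu'^{-(a+ts)}\Pr[\rho\text{ is bad}]\,.
  \]
  Now fix $x$ instead. If $\mathcal E$ holds, then $U_i$ is the first
  term \emph{contained in $x$} whose edges outside $\alpha$ avoid the
  nodes of $\alpha\cup R_1\cup\dots\cup R_{i-1}$. So $x$ and $\alpha$
  leave at most $2^{ts}$ choices for $R_1,\dots,R_s$. There are
  $O(\nu^l)$ sets $\alpha\subseteq x$ that meet exactly $l\le a$
  strands. Together with the sets $R_i$, they meet at least $l+s$
  strands, and these are all deleted with probability at most
  $(\nu'/\nu)^{l+s}$. Thus $\Pr[\mathcal E]=O(\nu'^{\,a+s}\nu^{-s})$.
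  The claim follows from $2a+ts+s\le10t^3s$.\qed
\end{proof}

A \emph{window} $\omega$ consists of a radius $h\le r$, a tuple
$\bar a$ of distinct elements, and an isomorphism $\iota$ from
$S_h(\bar a)$ onto an $h$-sphere that is disjoint from it. We require
that $S_h(\bar a)$ is connected and that
$\bar a\subseteq N_{r-h}(z)$ for some $z\notin Z$. There are $O(n^2)$
windows.

For $0\le s<h$, let $\theta_s$ be the permutation of the structure
that exchanges $a$ and $\iota(a)$ for all $a\in N_s(\bar a)$. These
involutions commute, and they act on $X$ by
$(\theta_su)(\sigma)=u(\theta_s\circ\sigma)$. For
$J\subseteq\{0,\dots,h-1\}$ we put $\theta_J=\prod_{s\in J}\theta_s$
and $\Delta_{\omega,J}=\prod_{s\in J}(1-\theta_s)$. The norm
\[
  \tn u_t^2=\|u\|^2+\delta^{-2}\sum_\omega\sum_{|J|=t}
  \|\Delta_{\omega,J}u\|^2
\]
measures how strongly $u$ reacts to $t$ exchanges at once. We
abbreviate $\tn u_{D+1}$ by $\tn u$.

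\begin{lemma}\label{L-flat}
  \begin{enumerate}[(a)]
  \item Every test $u$ satisfies $\tn u_D\le2$.
  \item For all $u\in X$ and all input bits $e$, both $\tn u$ and
    $\tn{eu}$ are $O(\tn u_D)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Fix a window. Since $z\notin Z$, the structure contains
  $\Omega(m)$ pairwise disjoint copies of $S_h(\bar a)$. We choose
  $\nu_0=\lceil n^{1/\gamma_0}\rceil$ disjoint copies, given by
  isomorphisms $\iota_1=\id,\iota_2=\iota,\iota_3,\dots,\iota_{\nu_0}$.
  Let $\pi_0,\dots,\pi_{h-1}$ be uniformly random permutations of
  $[\nu_0]$ and let $\pi_h=\id$. Let $\Theta$ send $\iota_i(a)$ to
  $\iota_{\pi_s(i)}(a)$, where $s=\dist(\bar a,a)$, and fix all other
  elements. If $\sigma_0$ is a uniformly random labelling, then so is
  $\sigma=\Theta\circ\sigma_0$.

  Fix $\sigma_0$. The node $(s,i)$ stands for the labels that
  $\sigma_0$ places at distance $s$ from the centers of the $i$th
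  copy. Join $(s,i)$ and $(s+1,i')$ if $\pi_s(i)=\pi_{s+1}(i')$. This
  is a uniformly random path system, and it determines $\sigma$. A
  tuple of a relation that meets one of the layers $0,\dots,h-1$ of a
  copy lies within two consecutive layers of that copy. Therefore each
  input bit is constant or indicates a single edge.

  For $i=0,\dots,d$, we restrict from $\nu_i$ to
  $\nu_{i+1}=\lfloor\nu_i^{1/(20t_i^3)}\rfloor\ge n^{1/\gamma_{i+1}}$
  strands. If the gates of depth at most $i$ have decision trees of
  depth $t_i$, then the negation of a gate of depth $i+1$ is a
  $t_i$-DNF. We apply Lemma~\ref{L-switch} with $t=t_i$ and $s=s_i$ to
  each such gate. With probability $1-O(n^{-2b-6})$, the test $u$ ends
  up with a decision tree of depth $t_{d+1}<D$. This persists when we
  restrict further to two random strands. The pair is uniformly
  distributed and independent of $\sigma$. If we condition on the pair
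  that ends in $(h,1)$ and $(h,2)$, the probability of failure thus
  grows by a factor of at most $\nu_0^2\le n$.

  The completions of this restriction are the labellings
  $\theta_I\circ\sigma$. The matching between the layers $s$ and $s+1$
  depends only on whether $s\in I$. So a decision tree of depth less
  than $D$ is a sum of functions that each depend on fewer than $D$ of
  these bits. Then $\Delta_{\omega,J}u(\sigma)=0$ for $|J|=D$. Hence
  $\|\Delta_{\omega,J}u\|^2=O(n^{-2b-5})$, and we sum over $\omega$
  and $J$.

  (b) The first bound is immediate. For the second, we have just seen
  that $e(\theta_I\circ\sigma)$ depends, for fixed $\sigma$, on at most
  one of the bits ``$s\in I$''. Consequently
  \[
    |\Delta_{\omega,J}(eu)(\sigma)|\le\sum_{s\in J}
    \bigl(|\Delta_{\omega,J\setminus s}u(\sigma)|+
    |\Delta_{\omega,J\setminus s}u(\theta_s\circ\sigma)|\bigr)\,,
  \]
  which implies the bound.\qed
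\end{proof}

\subsection{Levels}

The group $\Sym([n])$ acts on $X$ by permuting the labels, and $X$ is
its regular representation. The \emph{level} $X^j$ is the sum of the
isotypic components with $\lambda_1=n-j$. The spaces $X^{\le j}$ and
$X^{\ge j}$ are the corresponding sums of levels.

For $Y\subseteq[n]$ with $|Y|\le2k$, let $F_Y$ be the space of
functions that depend only on the restriction of $\sigma$ to $Y$. Let
$E_Y$ be the orthogonal projection onto $F_Y$; it averages over
$\Sym([n]\setminus Y)$. By (R1), we have $F_Y\subseteq X^{\le|Y|}$. Let
$P_Y$ be the orthogonal projection onto $H_Y=F_Y\cap X^{|Y|}$.

\begin{lemma}\label{L-levels}
  Let $j\le2k$.
  \begin{enumerate}[(a)]
  \item The eigenvalues of $Q_j=\sum_{|Y|=j}P_Y$ on $X^j$ lie in
    $[1,2]$.
  \item Let $|Y|=j$. The operator $\Xi_Y=\sum_{y\in Y}E_{Y\setminus y}$
    vanishes on $H_Y$. Its eigenvalues on $F_Y\cap X^{\le j-1}$ are at
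    least $1/2$.
  \item Every test has distance at most $\delta$ from $X^{\le k}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) On $X^j$, the operator $Q_j$ equals $\sum_{|Y|=j}E_Y$, which is
  central in the group algebra. Taking traces and using (R1), we see
  that it acts on $V_\lambda$, for $\lambda=(n-j,\mu)$, as the scalar
  $\binom nj\dim V_\mu/\dim V_\lambda$. Let $\mu'_i$ be the column
  lengths of $\mu$. By the hook length formula, this scalar is
  \[
    \prod_{i\le\mu_1}\Bigl(1+\frac{\mu'_i}{n-j-i+1}\Bigr)\,,
  \]
  which lies between $1$ and $\exp(j/(n-2j))\le2$.

  (b) The first claim holds since
  $F_{Y\setminus y}\subseteq X^{\le j-1}$. Write $\tau_S$ for the sum
  of the transpositions within a set $S$. On $F_Y$ we have
  $E_{Y\setminus y}=(1+\sum_{x\notin Y}(x\,y))/(n-j+1)$, and therefore
  \[
    (n-j+1)\,\Xi_Y=j+\tau_{[n]}-\tau_Y-\tbinom{n-j}2\,.
  \]
  Here $\|\tau_Y\|\le j^2$. By (R2), the eigenvalues of $\tau_{[n]}$
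  on $X^i$ are $\binom{n-i}2+O(i^2)$. For $i<j$, the right-hand side
  is thus at least $n-O(k^2)$, and $k^2=o(n)$.

  (c) Choose $N=\lfloor n/2\rfloor$ disjoint transpositions
  $\pi_1,\dots,\pi_N$ of labels uniformly at random, and let
  $\Lambda=\sum_i(1-\pi_i)/2$. The orbits of the group that they
  generate are Boolean cubes, on which $\Lambda$ multiplies the
  character of a set $J$ by $|J|$. An input bit depends on at most $c$
  coordinates of such a cube. So a test $u$ is computed there in
  constant depth and polynomial size. By Theorem~\ref{T-LMN},
  $\ip u{\Lambda^pu}$ is polylogarithmic in $n$ for every fixed $p$.

  The operator $\Lambda$ is positive semidefinite and preserves the
  isotypic components. Since
  $\mathrm{ct}(\lambda)\le n(\lambda_1-1)/2$, its expectation acts on
  $V_\lambda$ as a scalar that is at least $(n-\lambda_1)/4$. Jensen's
  inequality gives
  $\mathbb E\ip u{\Lambda^pu}\ge(k/4)^p\|u'\|^2$, where $u'$ is the
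  part of $u$ in $X^{\ge k+1}$. Choose $p$ large enough.\qed
\end{proof}

By (b), every $p\in F_Y$ has a decomposition
\begin{equation}\label{eq-split}
  p=P_Yp+\sum_{y\in Y}p_y\,,\qquad
  p_y=E_{Y\setminus y}\,\Xi_Y^{-1}(p-P_Yp)\in F_{Y\setminus y}\,,
\end{equation}
with $\|p_y\|\le2\|p\|$. If $p\in X^{\ge i}$, then also
$p_y\in X^{\ge i}$.

Permutations of the labels commute with permutations of the structure.
So all operators of this subsection commute with all
$\Delta_{\omega,J}$. \emph{Every inequality
$\sum_i\|O_iu\|^2\le\beta\|u\|^2$ for such operators $O_i$ therefore
holds for the norms $\tn\cdot_t$ as well.} For instance,
$\tn{p_y}\le2\tn p$.

\subsection{Classes of tuples}

A \emph{$Y$-tuple} is an injective map from $Y$ into the structure,
where $|Y|\le2k$. We identify $F_Y$ with the space of functions on
$Y$-tuples under the uniform distribution.

Let $h\in\{h_1,h_2\}$. Link two entries of a tuple if their $h$-balls
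intersect. The resulting components are its \emph{$h$-clusters}. A
cluster is \emph{anchored} if its $h$-ball meets $Z$, and
\emph{movable} otherwise. The tuple is \emph{$h$-regular} if every
cluster that has an entry $z\notin Z$ is contained in $N_{2hM}(z)$.

Two $h$-regular $Y$-tuples, from the same structure or not, are
\emph{$h$-similar} if
\begin{itemize}
\item their clusters give the same partition of $Y$, with the same
  parts anchored,
\item corresponding anchored clusters are equal (after identifying the
  kernels by $\kappa$), and
\item corresponding movable clusters have isomorphic $h$-spheres.
\end{itemize}
The equivalence classes are the \emph{$h$-classes}. Part (c) of the
following lemma is one round of Hella's bijective game~\cite{Hel96}.

\begin{lemma}\label{L-classes}
  \begin{enumerate}[(a)]
  \item For an $h$-class with $q$ movable clusters, there are numbers
    $n_1,\dots,n_q\ge m/2$ such that, in either structure, the $i$th
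    movable cluster has $n_i$ possible positions and the class has
    $(1-o(1))n_1\cdots n_q$ members.
  \item The restrictions of an $h_1$-regular $Y$-tuple are
    $h_1$-regular. Its class determines their classes, as well as all
    input bits whose labels lie in $Y$.
  \item Let $\bar a\in\cA$ and $\bar b\in\cB$ be $h_2$-similar
    $(Y\setminus y)$-tuples. There is a bijection $\psi\colon\cA\to\cB$
    with $\psi(\bar a)=\bar b$ such that, for all $a\notin\bar a$, the
    $Y$-tuples $(\bar a,a)$ and $(\bar b,\psi(a))$ are $h_1$-similar or
    both fail to be $h_1$-regular.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Call a tuple a \emph{piece} if it forms a single $h$-cluster
  whose entries have pairwise distance at most $2hM$. The movable
  clusters of regular tuples are the movable pieces. The number of
  pieces with a given $h$-sphere and a given first entry depends only
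  on the $r$-sphere of that entry. So the total number of pieces with
  a given $h$-sphere is the same in $\cA$ and $\cB$. The anchored
  pieces correspond under $\kappa$, and there are $O(|Z|)=o(m)$ of
  them. Hence the numbers of movable pieces with a given sphere agree
  too. If there is such a piece, then there are at least $m-o(m)$,
  because its first entry is not rare.

  An anchored cluster of a regular tuple lies in $N_{4hM+h}(Z)$. Thus
  $\kappa$ preserves its regularity and the intersections of $h$-balls
  around anchored entries. A member of the class is obtained by
  choosing pieces for the movable clusters such that the balls of
  different clusters are disjoint. Only $O(1)$ pieces come within
  distance $2h$ of a given element. So this condition excludes a
  fraction $O(k^2/m)=o(1)$ of the choices.

  (b) Each cluster of a restriction is contained in a cluster of the
  tuple, which gives regularity. Parts of a movable cluster are
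  movable, and their spheres can be read off its sphere. Parts of an
  anchored cluster have known positions in the kernel. Finally, the
  entries of a tuple of a relation lie in one cluster.

  (c) On the $h_2$-ball of each $h_2$-cluster of $\bar a$, we have an
  isomorphism to the corresponding ball in $\cB$; for anchored clusters
  we take $\kappa$. These maps preserve $Z$, and they define $\psi$ on
  $N_{2h_1}(\bar a)$. Let $a\in N_{2h_1}(\bar a)$. Each $h_1$-cluster
  of $(\bar a,a)$ lies near a single $h_2$-cluster of $\bar a$, which
  is anchored if the former is. As $h_2\ge2h_1+2h_1M$, the isomorphisms
  preserve the $h_1$-clusters, their spheres and their regularity. The
  claim follows for these $a$, and likewise $\bar a$ and $\bar b$ are
  $h_1$-similar or both irregular.

  Any other element $a$ forms an $h_1$-cluster of its own. Then only
  the $h_1$-class of the $1$-tuple $a$ matters. By the proof of (a),
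  each class of $1$-tuples has the same size in $\cA$ and $\cB$. The
  bijection $N_{2h_1}(\bar a)\to N_{2h_1}(\bar b)$ defined so far
  preserves these classes, so it extends to one of $\cA$ onto $\cB$
  that does so too.\qed
\end{proof}

For $p\in F_Y$, let $\bar p\in F_Y$ assign to each $h_1$-regular tuple
the mean of $p$ over the $h_1$-similar tuples of the same structure,
and $0$ to all other tuples.

\begin{lemma}\label{L-local}
  Let $p\in F_Y$.
  \begin{enumerate}[(a)]
  \item For $h\in\{h_1,h_2\}$, the restriction of $p$ to the tuples
    that are not $h$-regular has norm $O(\delta\sqrt n)\tn p$.
  \item $\|p-\bar p\|=O(\delta\sqrt n)\tn p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) For a set $G$ of tuples, write $W(G)=\|p\cdot1_G\|^2$. An
  irregular tuple has a chain of entries, with steps of length at most
  $2h$, that starts at some $z\notin Z$ and leaves $N_{2hM}(z)$. So it
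  has entries at $M$ different distances $a_1<\dots<a_M<2hM$ from $z$.
  Fix $z$ and these distances; there are $O(n)$ choices. For
  $0\le i\le8bc$, let $G_i$ be the set of tuples that have entries at
  all the distances $a_l$ with $l>ih_1$. These sets increase, and the
  last one contains all tuples. It suffices to show
  $W(G_0)=O(\delta^2)\tn p^2$.

  Choose $\Omega(m)$ elements $z'$ with the same $r$-sphere as $z$ such
  that their $2hM$-balls are disjoint from each other and from that of
  $z$. Each $z'$ gives a window $\omega$ of radius $2hM$ around $z$.
  Let $G'$ be the set of tuples that meet the ball of $z'$. For
  $i<8bc$, let $J=\{a_l\mid ih_1<l\le(i+1)h_1\}$, so $|J|=D+1$.

  Let $\bar a\in G_i\setminus G'$ and $\emptyset\ne I\subseteq J$. Then
  $\theta_I$ moves the entry at distance $\max I$ into the ball of
  $z'$, and it fixes the entries at the distances $a_l>\max J$. Thus
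  $\theta_I\bar a\in G_{i+1}\cap G'$. From
  \[
    p(\bar a)=\Delta_{\omega,J}p(\bar a)
    -\sum_{\emptyset\ne I\subseteq J}(-1)^{|I|}p(\theta_I\bar a)
  \]
  and $G_i\cap G'\subseteq G_{i+1}\cap G'$ we obtain
  $W(G_i)=O\bigl(\delta^2\tn p^2+W(G_{i+1}\cap G')\bigr)$. A tuple
  meets at most $2k$ of the balls. Averaging over $z'$ therefore yields
  \[
    W(G_i)=O\bigl(\delta^2\tn p^2+m^{-1/2}\,W(G_{i+1})\bigr)\,.
  \]
  We iterate this and use $m^{-4bc}\le\delta^2$.

  (b) By (a), we only have to consider regular tuples. Let $\Gamma$ be
  the set of members of an $h_1$-class in our structure, with
  $q\le2k$ movable clusters. Call $\bar a,\bar a'\in\Gamma$
  \emph{apart} if the $h_1$-balls of the movable clusters of $\bar a$
  are disjoint from those of $\bar a'$. By the count in
  Lemma~\ref{L-classes}(a), any two members of $\Gamma$ are both apart
  from at least half of $\Gamma$. Passing through such a third tuple,
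  we get
  \[
    \sum_{\bar a\in\Gamma}(p-\bar p)(\bar a)^2
    =\frac1{2|\Gamma|}\sum_{\bar a,\bar a'\in\Gamma}
      (p(\bar a)-p(\bar a'))^2
    \le\frac4{|\Gamma|}\sum_{\bar a,\bar a'\text{ apart}}
      (p(\bar a)-p(\bar a'))^2\,.
  \]
  If $\bar a$ and $\bar a'$ are apart, we replace the movable clusters
  one at a time. This gives a sequence
  $\bar a=\bar b_0,\dots,\bar b_q=\bar a'$ in $\Gamma$. In step $i$,
  the old and the new cluster form a window $\omega$ of radius $h_1$
  whose balls contain no other entry of $\bar b_{i-1}$. Every
  $\theta_s$ of this window exchanges $\bar b_{i-1}$ and $\bar b_i$.
  With $J=\{0,\dots,D\}$, it follows that
  \[
    \Delta_{\omega,J}p(\bar b_{i-1})
    =2^D\bigl(p(\bar b_{i-1})-p(\bar b_i)\bigr)\,.
  \]
  The pair $(\bar b_{i-1},\omega)$ determines $i$ and $\bar b_i$, and
  it arises from at most $n_1\cdots n_q\le2|\Gamma|$ pairs
  $(\bar a,\bar a')$. By the Cauchy-Schwarz inequality, the sum above
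  is at most
  $8q\sum_{\bar b\in\Gamma}\sum_\omega\Delta_{\omega,J}p(\bar b)^2$.
  Summing over all classes, we find that the regular tuples contribute
  $O(k\delta^2)\tn p^2$ to $\|p-\bar p\|^2$.\qed
\end{proof}

\subsection{The linear map}

Define $K_Y\colon F_Y(\cA)\to F_Y(\cB)$ as follows. If $\bar b$ is
$h_1$-regular, then $K_Yp(\bar b)$ is the mean of $p$ over the tuples
of $\cA$ that are $h_1$-similar to $\bar b$. Otherwise
$K_Yp(\bar b)=0$. By Lemma~\ref{L-classes}, we have $\|K_Y\|\le2$ and
\begin{equation}\label{eq-K}
  K_Y(ep)=e\,K_Yp
\end{equation}
for every input bit $e$ with labels in $Y$. Moreover,
$\pi K_Y\pi^{-1}=K_{\pi Y}$ for $\pi\in\Sym([n])$.

Write $X_\cA=\bigoplus_\lambda V_\lambda\otimes W_\lambda^\cA$, where
$\Sym([n])$ acts on the first factor, and similarly for $\cB$. Let
$|Y|=j\le2k$. By (R1),
\[
  H_Y(\cA)=\bigoplus_{\lambda=(n-j,\mu)}V_\mu\otimes W_\lambda^\cA\,,
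\]
and the $V_\mu$ are pairwise non-isomorphic $\Sym(Y)$-modules. The map
$P_YK_Y\colon H_Y(\cA)\to H_Y(\cB)$ commutes with $\Sym(Y)$. By Schur's
lemma, it has the form $\bigoplus\id\otimes T_\lambda$ with maps
$T_\lambda\colon W_\lambda^\cA\to W_\lambda^\cB$ of norm at most~$2$.
We put $T_\lambda=0$ for $\lambda_1<n-2k$ and
\[
  T=\bigoplus_\lambda\id_{V_\lambda}\otimes T_\lambda\,.
\]
Then $\|T\|\le2$, and $T$ commutes with all permutations of labels. It
therefore preserves the levels and the spaces $F_Y$, and it equals
$P_YK_Y$ on $H_Y$ for \emph{every} $Y$ with $|Y|\le2k$. For
$Y=\emptyset$, this gives $T1=1$ and $\ip{Tu}1=\ip u1$.

\begin{lemma}\label{L-TK}
  Let $|Y|\le2k$ and $0\le i\le2c$. For
  $p\in F_Y(\cA)\cap X_\cA^{\ge|Y|-i}$ and $v\in F_Y(\cB)$,
  \[
    |\ip{Tp-K_Yp}v|\le\delta n^{i+2}\,\tn p\,\tn v\,.
  \]
\end{lemma}

\begin{proof}
  We may assume $\tn p=\tn v=1$. We argue by induction on $i$ and
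  decompose $p$ and $v$ as in \eqref{eq-split}.

  First consider $q=P_Yp$. Since $Tq=P_YK_Yq$, we have
  \[
    \ip{K_Yq-Tq}v=\ip{K_Yq}{v-P_Yv}
    =\sum_{y\in Y}\ip{E_{Y\setminus y}K_Yq}{v_y}\,.
  \]
  By Lemma~\ref{L-local}(a) for $v_y$, the $(Y\setminus y)$-tuples
  that are not $h_2$-regular contribute $O(\delta n)$ to a summand. On
  an $h_2$-regular tuple, Lemma~\ref{L-classes}(c) shows that
  $E_{Y\setminus y}K_Yq$ has the value that $E_{Y\setminus y}\bar q$
  takes on the $h_2$-similar tuples of $\cA$. By
  Lemma~\ref{L-classes}(a), its norm on the regular tuples is at most
  $2\|E_{Y\setminus y}\bar q\|$. As $E_{Y\setminus y}q=0$, this is at
  most $2\|\bar q-q\|=O(\delta n)$, by Lemma~\ref{L-local}(b). So $q$
  contributes $O(k\delta n)$. If $i=0$, then $p=q$ and we are done.

  Now let $i>0$ and consider $p_y$. The induction hypothesis for
  $Y\setminus y$ and $E_{Y\setminus y}v$ gives
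  \[
    |\ip{Tp_y-K_{Y\setminus y}p_y}v|\le2\delta n^{i+1}\,.
  \]
  Form $\bar p_y$ within $F_{Y\setminus y}$. By
  Lemma~\ref{L-classes}(b), the functions $K_Y\bar p_y$ and
  $K_{Y\setminus y}p_y$ agree on all $h_1$-regular $Y$-tuples.
  Lemma~\ref{L-local}(b) for $p_y$ and Lemma~\ref{L-local}(a) for $v$
  thus yield $|\ip{K_{Y\setminus y}p_y-K_Yp_y}v|=O(\delta n)$. The
  total is $O(k\delta n^{i+1})$, and $k=o(n)$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{L-coupling}]
  Let $I$ be the set of labels in $e$, so $|I|\le c$. Let $u^j$ and
  $v^j$ be the parts of $u$ and $v$ at level $j$. By
  Lemma~\ref{L-levels}(c), the levels $j>k$ of $u$ contribute at most
  $4\delta$ to $\ip{T(eu)-eTu}v$. The rest of $u$ is the sum, over
  $|Y|\le k$, of the functions
  \[
    u_Y=P_YQ_{|Y|}^{-1}u^{|Y|}\in H_Y\,.
  \]
  Here $\sum_Y\|u_Y\|^2=\sum_{j\le k}\ip{Q_j^{-1}u^j}{u^j}\le\|u\|^2$.
  The same inequality holds for $\tn\cdot_D$, so
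  $\sum_Y\tn{u_Y}_D^2\le4$ by Lemma~\ref{L-flat}(a).

  For $j\le k$, the space $X^{\le j}$ is spanned by the $F_Y$ with
  $|Y|\le j$, by Lemma~\ref{L-levels}(a). So multiplication by $e$
  raises these levels by at most $c$. Being self-adjoint, it also
  lowers them by at most $c$. Put $Y'=Y\cup I$. Then $eu_Y$,
  $T(eu_Y)$ and $eTu_Y$ all lie in $F_{Y'}\cap X^{\ge|Y|-c}$. Let $v_Y$
  be the projection of $v$ onto this space. By \eqref{eq-K},
  \[
    \ip{T(eu_Y)-eTu_Y}v
    =\ip{(T-K_{Y'})(eu_Y)}{v_Y}-\ip{(T-K_{Y'})u_Y}{ev_Y}\,.
  \]
  Lemma~\ref{L-TK} and Lemma~\ref{L-flat}(b) bound this in absolute
  value by $O(\delta n^{2c+2})\tn{u_Y}_D\tn{v_Y}_D$.

  It remains to estimate the functions $v_Y$. Fix $i$ and let
  $\Sigma_j=\sum_{|Y'|=j}\|E_{Y'}v^i\|^2$. Lemma~\ref{L-levels}(a)
  gives $\Sigma_i\le2\|v^i\|^2$. For $i<|Y'|\le2k$,
  Lemma~\ref{L-levels}(b) gives
  $\|E_{Y'}v^i\|^2\le2\sum_{y\in Y'}\|E_{Y'\setminus y}v^i\|^2$, so
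  $\Sigma_j\le2n\Sigma_{j-1}$. Only levels $i\ge|Y'|-2c$ occur in
  $v_Y$, and each $Y'$ comes from at most $2^c$ sets $Y$. Hence
  $\sum_Y\|v_Y\|^2=O(n^{2c})\|v\|^2$. Again this holds for
  $\tn\cdot_D$ too, and $\tn v_D\le2$. By the Cauchy-Schwarz
  inequality, the total error is
  $O(\delta n^{3c+2})\le\delta n^{5c}$.\qed
\end{proof}

The theorem follows by moving the circuit, gate by gate, from one side
of $T$ to the other.

\begin{proof}[of Theorem~\ref{T-main}]
  For a gate or negated gate $g$ of $C$, let $\epsilon(g)$ be the
  maximum of $|\ip{T(gu)}v-\ip{Tu}{gv}|$ over all tests $u$ and $v$.
  For input bits, Lemma~\ref{L-coupling} gives
  $\epsilon(g)\le\delta n^{5c}$. By linearity,
  $\epsilon(1-g)=\epsilon(g)$. If $g=g_1\cdots g_s$, then consecutive
  numbers in the sequence
  \[
    \ip{T(g_1\cdots g_iu)}{g_{i+1}\cdots g_sv}\qquad(0\le i\le s)
  \]
  differ by at most $\epsilon(g_i)$, because products of tests are
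  tests. So $\epsilon(g)\le\sum_i\epsilon(g_i)$. The fan-in is at most
  $2n^c$, whence $\epsilon(C)\le(2n^c)^d\delta n^{5c}\le n^{-c}$.
  Finally, take $u=v=1$ and note that $\ip{TC}1=\Pr_\cA[C]$ and
  $\ip{T1}C=\Pr_\cB[C]$.\qed
\end{proof}

\section{Normal forms}

Let $\mathcal K$ be a class of structures. A property is \emph{in
$\AC$ on $\mathcal K$} if circuits of constant depth and polynomial
size decide it for all labellings of all members of $\mathcal K$. This
covers the order-invariant sentences of \cite{GS00} and the
Arb-invariant sentences of \cite{AMSS12}. Choosing
$c\ge1/\varepsilon$ large enough in Theorem~\ref{T-main}, we obtain
Hanf locality with a constant radius.

\begin{corollary}\label{C-Hanf}
  Let $\cP$ be in $\AC$ on a class $\mathcal K$ of bounded degree, and
  let $\varepsilon>0$. There is $r$ such that, for all large $n$, any
  two $n$-element structures $\cA,\cB\in\mathcal K$ with
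  $\cA\approx_{r,n^\varepsilon}\cB$ agree on $\cP$.
\end{corollary}

On homogeneous inputs, $\AC$ therefore adds nothing to first-order
logic except knowledge of the cardinality. Let $\sphere_\tau(x)$
express that $x$ realises the sphere $\tau$.

\begin{corollary}
  A property is in $\AC$ on the vertex-transitive graphs of degree at
  most $f$ if and only if it is defined on them by a finite disjunction
  of conditions
  \[
    n\in U\ \land\ \exists x:\sphere_\tau(x)\,,
  \]
  where $n$ is the number of vertices and $U\subseteq\bN$ is arbitrary.
\end{corollary}

\begin{proof}
  Such conditions are clearly in $\AC$. Conversely, a vertex-transitive
  graph realises only one $r$-sphere, so its kernel is empty. By
  Corollary~\ref{C-Hanf}, this sphere and $n$ determine the property
  for all $n\ge n_0$. We may assume $r\ge n_0$, and then they determine
  the whole graph for $n<n_0$.\qed
\end{proof}

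The \L{}o\'s-Tarski theorem holds for first-order logic on structures
of bounded degree~\cite{ADG08}. For properties that are also closed
under disjoint unions, it extends to circuits.

\begin{corollary}
  Let $\mathcal K$ be the class of all structures of degree at most
  $f$, and let $\cP\subseteq\mathcal K$ be closed under induced
  substructures and disjoint unions. Then $\cP$ is in $\AC$ on
  $\mathcal K$ if and only if it is defined on $\mathcal K$ by finitely
  many forbidden induced substructures.
\end{corollary}

\begin{proof}
  Only one direction needs proof. Take $r$ from
  Corollary~\ref{C-Hanf} for $\varepsilon=1/2$, and let $\cH$ be a
  minimal structure in $\mathcal K\setminus\cP$. It is connected.
  Suppose that it has elements $a,a'$ at distance greater than $2r$.
  Every $r$-ball misses one of them. Hence
  \[
    \cH\uplus(\cH-a-a')\qquad\text{and}\qquad(\cH-a)\uplus(\cH-a')
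  \]
  realise every $r$-sphere equally often. Let $\cA$ and $\cB$ consist
  of $t$ disjoint copies of these two structures, respectively. For
  large $t$, their kernels are empty, but $\cA\notin\cP$ and
  $\cB\in\cP$, a contradiction. So $\cH$ has diameter at most $2r$,
  which leaves finitely many possibilities.\qed
\end{proof}

\section{Optimality}

We finally show that the threshold for rare elements cannot be
lowered, and that the radius must grow exponentially with the depth.

\begin{theorem}
  \begin{enumerate}[(a)]
  \item Let $m(n)=n^{o(1)}$ and $r\in\bN$. For all large $n$, there are
    $n$-element directed graphs $\cA\approx_{r,m(n)}\cB$ of degree at
    most $2$ and a circuit $C$ of size $n^4$ and depth $5$ with
    $\Pr_\cA[C]=1$ and $\Pr_\cB[C]=0$.
  \item For $c\ge4$ and $d\ge3$, every radius $r$ with the property
    stated in Theorem~\ref{T-main} satisfies
    $2r+1\ge(c-2)^{\lfloor(d-1)/2\rfloor}$.
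  \end{enumerate}
\end{theorem}

\begin{proof}
  If $\ell>2r+1$, then directed cycles of the lengths $\ell$ and
  $2\ell$ have the same $r$-spheres. Only the former have a closed walk
  of length $\ell$.

  (a) Put $\ell=2r+2$, and let $q$ be the least positive multiple of
  $2\ell$ with $q\ge m(n)$. In $\cA$, we arrange $q$ vertices in cycles
  of length $\ell$, and in $\cB$ in cycles of length $2\ell$. All other
  vertices are isolated, so both kernels are empty. A random map
  $[n]\to[q^2]$ is injective on a given set of $q$ labels with
  probability at least $1/2$. Hence there are $n+1$ maps such that
  every such set is mapped injectively by one of them.

  The circuit is a disjunction over these maps $g$ and over the
  $q^{2\ell}\le n$ sequences $y_0,\dots,y_{\ell-1}\in[q^2]$. It checks
  that $g$ is injective on the non-isolated labels and that, for every
  $i$ modulo $\ell$, some edge is mapped to $(y_i,y_{i+1})$. So it
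  accepts exactly if there is a closed walk of length $\ell$.

  (b) From the relation ``there is a walk of length $l$ from $x$ to
  $y$'', we compute the one for length $(c-2)l$ in depth $2$ with
  $O(n^{c-1})$ gates. For large $n$, size $n^c$ and depth $d$ therefore
  suffice to detect closed walks of length
  $\ell=(c-2)^{\lfloor(d-1)/2\rfloor}$. This separates disjoint unions
  of $\ell$-cycles from disjoint unions of $2\ell$-cycles.\qed
\end{proof}

Theorem~\ref{T-main} also fails for circuits with parity gates, since
the sign of a permutation separates one long directed cycle from two
(cf.~\cite{HS16}). Two questions remain open. One is the gap between
$c^{\Omega(d)}$ and $c^{2^{O(d)}}$ for the radius. The other is whether
the frequent spheres must be realised \emph{exactly} equally often, as
our proof requires, or whether equality up to a factor
$1+(\log n)^{-\omega(1)}$ is enough.

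\end{document}
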